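\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\nC}{\mathbb{C}}
\newcommand{\nH}{\mathbb{H}}
\newcommand{\nP}{\mathbb{P}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
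\title[Effective Linearity of Asymptotic Regularity]{Effective Linearity of Asymptotic Regularity of Ideal Sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sI$ be an ideal sheaf on $\nP^n$, let $s$ be its $s$-invariant, and let $d$ be the least integer for which $\sI(d)$ is globally generated. Niu proved that if $s=d$, then $\reg\sI^t=dt+e$ for large $t$. We determine how large $t$ has to be. The formula holds for all $t\geq(22d)^n$ when $\sI$ defines a nonsingular subscheme of pure dimension, and the order $d^n$ is optimal for every $n\geq5$. For an arbitrary ideal sheaf it holds for all $t\geq d^{2^{5n+4}}$, and a doubly exponential bound is necessary. We also show that the hypothesis $s=d$ follows from $s>d-d^{1-n}$, a gap which is asymptotically sharp.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent The aim of this paper is to find out how long the Castelnuovo--Mumford regularity of the powers of an ideal sheaf can take to become linear. The ground field is $\nC$, and ideal sheaves are nonzero.

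We begin with homogeneous ideals. By Kodiyalam \cite{Ko} and Cutkosky, Herzog and Trung \cite{CHT}, the regularity of $I^t$ is a linear function of $t$ for $t\gg0$. When $I$ is generated in one degree and primary to the maximal ideal, Eisenbud and Harris \cite{EH} identified the constant term, and Eisenbud and Ulrich \cite{EU} bounded the point where linearity begins. Further bounds are due to Bisui, H\`a and Thomas \cite{BHT}. These bounds involve homological invariants of the Rees algebra or of the blowing-up. The corresponding problem for integral closures of powers is studied by Trung and Zhu \cite{TZ}.

Now let $\sI$ be the ideal sheaf of a subscheme $X\subset\nP^n$. Let $s$ be its $s$-invariant and $d$ the least integer for which $\sI(d)$ is globally generated, so that $s\leq d$. To exclude trivial cases we assume $n,d\geq2$. Cutkosky, Ein and Lazarsfeld \cite{CEL} proved that
\begin{equation}\label{eq:limit}
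\lim_{t\to\infty}\frac{\reg\sI^t}{t}=s.
\end{equation}
Building on work of Chardin \cite{Ch}, Niu \cite[Theorem 1.1]{Niu} showed that
\begin{equation}\label{eq:niu}
s=d\quad\Longrightarrow\quad\reg\sI^t=dt+e\ \text{ for some $e\geq0$ and all }t\gg0.
\end{equation}
When $s=d$, we call the least positive integer $t_0$ from which this formula holds the \emph{stabilization index} of $\sI$. The proof of \eqref{eq:niu} uses Serre vanishing and gives no estimate for $t_0$. Our main result bounds it in terms of $n$ and $d$ alone.

\begin{theorem}\label{thm:main}
Put $\tau=(22d)^n$ if $X$ is nonsingular of pure dimension, and $\tau=d^{2^{5n+4}}$ otherwise.
\begin{enumerate}
\item If $s>d-d^{1-n}$, then $s=d$ and $\reg\sI^t=dt+e$ for every $t\geq\tau$.
\item If $s\leq d-d^{1-n}$, then $\reg\sI^t<dt$ for every $t\geq\tau$.
\end{enumerate}
\end{theorem}

\noindent In particular a single power, known in advance, both tests the hypothesis of Niu's theorem and computes its constant.

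\begin{corollary}
One has $s=d$ if and only if $\reg\sI^\tau\geq d\tau$, and then $e=\reg\sI^\tau-d\tau$.
\end{corollary}

For nonsingular $X$, the vanishing theorem of Bertram, Ein and Lazarsfeld \cite{BEL} bounds $\reg\sI$ and $e$ linearly in $d$. One might expect a similar bound for $t_0$. Our second theorem shows instead that all three estimates in Theorem \ref{thm:main} have the right form.

\begin{theorem}\label{thm:sharp}\
\begin{enumerate}
\item Let $n\geq5$, and suppose that $a=\lfloor d/(n!+n)\rfloor-n-2$ is at least $2$. There is a nonsingular curve in $\nP^n$, with two connected components, for which $s=d$ and $t_0\geq a^n$.
\item There is a constant $\alpha>0$ such that for all large $n$ and all $d\geq7$, some ideal sheaf on $\nP^n$ has $s=d$ and $t_0\geq d^{2^{\alpha n}}$.
\item For $n\geq2$ and $d\geq3$, some ideal sheaf on $\nP^n$ has $s=d-(d-1)^{1-n}$. The regularity of its powers is not eventually linear.
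\end{enumerate}
\end{theorem}

\noindent Thus for fixed $n\geq5$, the largest stabilization index of a nonsingular equidimensional subscheme has order exactly $d^n$ as $d\to\infty$. We do not determine the order for $n\leq4$ or for connected $X$, and we make no claim that the constants $22$ and $5n+4$ are optimal.

The upper bounds rest on an effective form of Serre vanishing for complexes. We use Beilinson's theorem to replace a derived direct image, whose cohomology sheaves may be very singular, by a complex ending in one vector bundle. We then write this bundle as a twisted exterior power of its dual, a device taken from Lazarsfeld's work on Castelnuovo bounds \cite{La87} (see also \cite{GLP}).

The plan is as follows. Section 2 contains the vanishing theorem. Section 3 proves the gap below $d$ and a general bound for $t_0$. Sections 4 and 5 evaluate that bound for nonsingular and for arbitrary subschemes, and construct the examples showing its sharpness.

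\section{Effective vanishing on projective space}

\noindent In this section we prove two statements about cohomology on $\nP^n$. For a bounded complex $\sC$ of coherent sheaves, $\nH^q(\sC)$ denotes its hypercohomology and $h^q(\sC)$ the dimension of that space. We use freely the basic properties of regularity in \cite[Section 1.8]{PAG}. In particular, exterior powers of a $0$-regular vector bundle on $\nP^n$ are $0$-regular.

By Beilinson's theorem \cite{Be}, $\sC$ is isomorphic in the derived category to a bounded complex $\sF^\bullet$ with
\begin{equation}\label{eq:beilinson}
\sF^j=\bigoplus_{p=0}^n\nH^{j+p}(\sC(-p))\otimes\Omega^p(p).
\end{equation}
To read off these multiplicities, one cancels the isomorphisms between summands of consecutive terms and applies Bott's formula: for $0\leq p,p'\leq n$, the group $H^q(\Omega^{p'}(p'-p))$ is $\nC$ if $q=p=p'$ and is zero otherwise.

\begin{proposition}\label{pro:serre}
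Suppose that the cohomology sheaves of $\sC$ vanish in degrees $\geq i$, and put
$$\beta=\sum_{p=1}^n\binom{n-1}{p-1}\sum_{q\geq i}h^q(\sC(-p)).$$
Then $\nH^q(\sC(u))=0$ for all $q\geq i$ and $u\geq\beta$.
\end{proposition}

\begin{proof}
Let $\sK$ be the kernel of $\sF^{i-1}\to\sF^i$. By hypothesis the bounded sequence
$$0\longrightarrow\sK\longrightarrow\sF^{i-1}\longrightarrow\sF^i\longrightarrow\sF^{i+1}\longrightarrow\cdots$$
is exact. Hence $\sK$ is locally free, and the duals $(\sF^j)^\vee$, $j\geq i-1$, form a left resolution of $\sK^\vee$. The bundle $\Omega^p(p)^\vee=\wedge^p(T_{\nP^n}(-1))$ is $0$-regular. Its first Chern class is $\binom{n-1}{p-1}$ for $p\geq1$ and $0$ for $p=0$. It follows that $\sK^\vee$ is $0$-regular and, by \eqref{eq:beilinson}, that
$$c_1(\sK^\vee)\leq\sum_{j\geq i-1}c_1\big((\sF^j)^\vee\big)\leq\beta.$$
If $\sK\neq0$, then $\sK\cong\wedge^{\rk\sK-1}\sK^\vee\otimes\sO(-c_1(\sK^\vee))$. So in all cases $\sK$ is $\beta$-regular.

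Now $\sC$ is represented by the complex $\cdots\to\sF^{i-3}\to\sF^{i-2}\to\sK\to0$, with $\sK$ in degree $i-1$. For $u\geq\beta\geq0$, neither $\sK(u)$ nor any $\Omega^p(p+u)$ has higher cohomology. Therefore $\nH^*(\sC(u))$ is the cohomology of a complex of global sections which is zero in degrees $\geq i$.
\end{proof}

To estimate $\beta$ we use a standard induction on hyperplane sections.

\begin{lemma}\label{lem:count}
Let $\sJ$ be a $\rho$-regular ideal sheaf on $\nP^n$, with $\rho\geq0$. For $j\leq\rho$ one has
$$\sum_{q=0}^n h^q(\sJ(j))\leq\binom{2\rho-j+n}{n}.$$
\end{lemma}

\begin{proof}
We claim that $h^q(\sJ(j))\leq\binom{\rho-j}{q}\binom{\rho+n-q}{n-q}$ for $0\leq q\leq n$. This is clear if $q=0$ or $j=\rho$. The restriction $\sJ'$ of $\sJ$ to a general hyperplane is again a $\rho$-regular ideal sheaf, and
$$h^q(\sJ(j))\leq h^q(\sJ(j+1))+h^{q-1}(\sJ'(j+1)).$$
The claim follows from Pascal's rule, by induction on $n$ and descending induction on $j$. Finally bound $\binom{\rho+n-q}{n-q}$ by $\binom{\rho+n}{n-q}$ and sum using Vandermonde's identity.
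\end{proof}

\section{Effective linearity of asymptotic regularity}

\noindent In this section $\sI$ is arbitrary. Let $\mu:W\to\nP^n$ be its blowing-up, with $\sI\cdot\sO_W=\sO_W(-E)$. We write $H$ for the pullback of a hyperplane and put
$$L=dH-E,\qquad e_t=\reg\sI^t-dt.$$
By definition $s$ is the least real number such that $sH-E$ is nef. The divisor $L$ is globally generated and $L+H$ is ample. Since $\dim W=n$, we may choose $n+1$ sections of $L$ without common zeros. They define a morphism
$$\pi:W\longrightarrow\nP^n,\qquad\pi^*\sO(1)=\sO_W(L).$$

We first show that $s$ cannot lie just below $d$.

\begin{proposition}\label{pro:gap}
If $s<d$, then $s\leq d-d^{1-n}$.
\end{proposition}

\begin{proof}
The class $L$ lies strictly between the nef class $sH-E$ and the ample class $L+H$. So $L$ is ample and $\pi$ is finite and surjective. In this proof we may replace $W$ by its normalization. Put $\Delta=L^{n-1}\cdot H>0$. Since $dH-L$ is effective and $L,H$ are nef, we have $L^j\cdot H^{n-j}\leq d\,L^{j-1}\cdot H^{n-j+1}$ for $1\leq j\leq n$. Hence $\Delta\leq d^{n-1}$.

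Given $w\in W$, choose $D\in|H|$ missing the finite set $\pi^{-1}(\pi(w))$. The divisor $\pi_*D$ has degree $\Delta$ and misses $\pi(w)$. Therefore $\pi^*\pi_*D-D$ is an effective divisor in $|\Delta L-H|$ which misses $w$. Thus $\Delta L-H$ is base point free, hence nef, and $s\leq d-1/\Delta$.
\end{proof}

The next example proves Theorem \ref{thm:sharp}(3). Its chain of equations is of the kind familiar from the effective Nullstellensatz \cite{Kol}.

\begin{example}
Let $a=d-1\geq2$, and let $\sI$ be generated by
$$x_i^a-x_0^{a-1}x_{i+1}\quad(1\leq i\leq n-1),\qquad x_0^d,\qquad x_0^{d-1}x_1.$$
The zero set of the forms of degree $a$ is the closure $C$ of the curve $(1:u:u^a:\cdots:u^{a^{n-1}})$. On the proper transform $\widetilde C$, the generating sections of $L$ give the pencil $(1:u)$. So $L\cdot\widetilde C=1$ and $H\cdot\widetilde C=a^{n-1}$.

Any other irreducible curve $C'\subset W$ is either contracted by $\mu$, or has an image on which one of the forms of degree $a$ does not vanish. In both cases $(L-H)\cdot C'\geq0$. Hence $s=d-a^{1-n}$. Since $d-1<s<d$, the integer $d$ is the least generating degree, and \eqref{eq:limit} rules out eventual linearity.
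\end{example}

Our bound for the stabilization index depends on two auxiliary integers.

\begin{definition}
A pair $(r,b)$ of nonnegative integers is \emph{admissible} for $\sI$ if
\begin{enumerate}
\item $\mu_*\sO_W(-tE)=\sI^t$ and $R^q\mu_*\sO_W(-tE)=0$ for all $q>0$ and $t\geq r$;
\item $e_t\leq b$ for $r\leq t<r+n$.
\end{enumerate}
\end{definition}

Admissible pairs always exist. Fix one. The first condition gives
\begin{equation}\label{eq:leray}
H^q(W,\sO_W(tL+kH))=H^q(\nP^n,\sI^t(dt+k))\quad\text{for $t\geq r$ and all $q,k$.}
\end{equation}
The following inequality plays the role of the monotonicity of $e_t$ found by Eisenbud and Harris \cite{EH} for primary ideals.

\begin{lemma}\label{lem:koszul}
For $t\geq r+n$ one has $e_t\leq\max_{1\leq j\leq n}(e_{t-j}-j+1)$.
\end{lemma}

\begin{proof}
Let $k$ be the maximum and let $i\geq1$. The Koszul complex of the sections defining $\pi$ resolves $\sO_W(tL+(k-i)H)$ by direct sums of the sheaves $\sO_W((t-j)L+(k-i)H)$, $1\leq j\leq n+1$. By \eqref{eq:leray} it suffices to check that
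$$H^{i+j-1}\big(W,\sO_W((t-j)L+(k-i)H)\big)=0.$$
For $j=n+1$ this holds because $\dim W=n$. For $j\leq n$ it follows from $e_{t-j}\leq k+j-1$.
\end{proof}

We can now prove the main result of the section.

\begin{theorem}\label{thm:general}
Let $(r,b)$ be admissible for $\sI$, and put
$$\tau(r,b)=r+2n+2^{n-1}\binom{d(r+n)+2b+2n}{n}.$$
For every $t\geq\tau(r,b)$, one has $e_t=e$ if $s=d$, and $e_t<0$ if $s<d$.
\end{theorem}

\begin{proof}
Write $B$ for the binomial coefficient. Put $k=e$ if $s=d$, and $k=-1$ if $s<d$. By \eqref{eq:niu} or \eqref{eq:limit} we have $e_t\leq k$ for $t\gg0$. We first prove that
\begin{equation}\label{eq:upper}
e_t\leq k\quad\text{for all }t\geq r+n+2^{n-1}B.
\end{equation}

Fix $1\leq i\leq n$ and consider the complex
$$\sC=R\pi_*\sO_W\big((r+n)L+(k-i)H\big).$$
By \eqref{eq:leray} and the projection formula,
$$\nH^q(\sC(t-r-n))=H^q(\sI^t(dt+k-i))\quad\text{for }t\geq r.$$
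The right side vanishes for $q\geq i$ and $t\gg0$. By Serre's theorems, the cohomology sheaves of $\sC$ therefore vanish in degrees $\geq i$.

Let $1\leq p\leq n$ and $t=r+n-p$. We apply Lemma \ref{lem:count} to $\sI^t$ with $\rho=dt+b$ and $j=dt+k-i$. If $j>\rho$ there is no higher cohomology. Otherwise, since $k-i\geq-n-1$,
$$2\rho-j+n\leq dt+2b+2n+1\leq d(r+n)+2b+2n.$$
In either case $\sum_{q\geq i}h^q(\sC(-p))\leq B$. So Proposition \ref{pro:serre} applies with $\beta\leq2^{n-1}B$. It gives $H^i(\sI^t(dt+k-i))=0$ for $t\geq r+n+2^{n-1}B$. This proves \eqref{eq:upper}, and with it the case $s<d$.

Suppose finally that $s=d$ and that $e_t\leq e-1$ for some $t\geq\tau(r,b)$. By \eqref{eq:upper}, the numbers $e_{t-1},\dots,e_{t-n+1}$ are at most $e$. Lemma \ref{lem:koszul} then gives $e_{t+1}\leq e-1$. By induction the same holds for all later powers, contradicting \eqref{eq:niu}.
\end{proof}

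\section{Nonsingular subschemes}

\noindent We keep the notation of Section 3. In this section we prove the nonsingular case of Theorem \ref{thm:main} and then show that its order is attained.

\begin{proposition}\label{pro:smooth}
If $X$ is nonsingular of pure codimension $c$, then $(0,(c-1)d)$ is admissible and $\tau(0,(c-1)d)\leq(22d)^n$.
\end{proposition}

\begin{proof}
For a nonsingular center, the first condition of admissibility holds with $r=0$ \cite[Lemma 4.3.16]{PAG}. For the second we recall the argument of \cite{BEL}. Since $K_W=-(n+1)H+(c-1)E$, the divisor
$$jH-tE-K_W=(t+c-1)L+\big(j+n+1-(t+c-1)d\big)H$$
is nef and big for $t\geq0$ and $j\geq(t+c-1)d-n$. By Kawamata--Viehweg vanishing, $\sI^t$ is $(t+c-1)d$-regular.

Since $d\geq2$, we have $dn+2(c-1)d+2n\leq4nd$. Also $\binom{4nd}{n}\leq(4nd)^n/n!\leq(11d)^n$. Thus $\tau(0,(c-1)d)\leq2n+\frac12(22d)^n\leq(22d)^n$.
\end{proof}

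For the lower bound we use two ruled surfaces over the same line. Their fibers over any one point meet at most once, but they do meet over about $a^n$ points. The first property keeps $e$ small, and the second delays stabilization.

Fix $n\geq5$ and $a\geq2$, and put $m=a+n+2$. Let $M=(\nP^1)^n$, with coordinates $z_1,\dots,z_n$ and $\sO_M(1)=\sO(1,\dots,1)$. Consider the divisors
$$D_i=\{z_{i+1}=z_i^a\}\quad(1\leq i\leq n-1),\qquad D_n=\{z_{n-1}=z_n^a\},$$
and the subschemes
$$Y_1=D_2\cap\dots\cap D_{n-1},\qquad Y_2=D_1\cap\dots\cap D_{n-3}\cap D_n,\qquad Y=Y_1\cup Y_2.$$
The maps $(z_1,z_2)$ and $(z_1,z_n)$ identify $Y_1$ and $Y_2$ respectively with $\nP^1\times\nP^1$. Let $f:Y\to\nP^1$ be the map $z_1$.

\begin{lemma}\label{lem:push}
Put $\gamma=a^n+a^{n-2}$. Then $R^1f_*\sO_Y=0$ and $f_*\sO_Y\cong\sO_{\nP^1}\oplus\sO_{\nP^1}(-\gamma)$.
\end{lemma}

\begin{proof}
The scheme $\Gamma=Y_1\cap Y_2$ equals $D_1\cap\dots\cap D_n$. The coordinate $z_1$ identifies $D_1\cap\dots\cap D_{n-1}$ with $\nP^1$. On this line $D_n$ cuts out the divisor $z_1^{a^{n-2}}=z_1^{a^n}$, which has degree $\gamma$ when the point at infinity is counted. So $f$ embeds $\Gamma$ as a divisor of degree $\gamma$. Pushing forward
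$$0\longrightarrow\sO_Y\longrightarrow\sO_{Y_1}\oplus\sO_{Y_2}\longrightarrow\sO_\Gamma\longrightarrow0,$$
we see that $f_*\sO_Y$ and $R^1f_*\sO_Y$ are the kernel and cokernel of the difference map $\sO_{\nP^1}^{\oplus2}\to\sO_\Gamma$. The lemma follows.
\end{proof}

Next we move $Y$ into $\nP^n$, keeping its regularity linear in $a$.

\begin{lemma}\label{lem:embed}
A general choice of $n+1$ sections of $\sO_M(1)$ embeds $Y$ in $\nP^n$. Its ideal sheaf $\sI_Y\subset\sO_{\nP^n}$ is $(d-1)$-regular for every $d\geq(n!+n)m$.
\end{lemma}

\begin{proof}
We first show that $\sI_{Y/M}(j)$ has no higher cohomology for $j\geq a+2$. Each of $Y_1,Y_2,\Gamma$ is a complete intersection of some of the $D_i$, and $D_1+\dots+D_n$ has degree at most $a+2$ in each variable. So the terms of the three Koszul resolutions, twisted by $\sO_M(j)$, have no higher cohomology. Hence the three twisted ideal sheaves have none. Moreover $H^0(\sI_{\Gamma/M}(j))$ is spanned by multiples of the equations of the $D_i$, each of which vanishes on $Y_1$ or on $Y_2$. The assertion now follows from
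$$0\longrightarrow\sI_{Y/M}\longrightarrow\sI_{Y_1/M}\oplus\sI_{Y_2/M}\longrightarrow\sI_{\Gamma/M}\longrightarrow0.$$

In the Segre embedding of $M$, the secant variety of $Y$ has dimension at most $5\leq n$. The embedded tangent spaces at the finitely many singular points of $Y$ have dimension at most $n$. A general linear space of codimension $n+1$ misses all of these and misses $M$. Projection from it is a finite flat morphism $\nu:M\to\nP^n$ of degree $n!$ which embeds $Y$.

Put $\sG=\nu_*\sI_{Y/M}$ and $\sE=\nu_*\sO_M/\sO_{\nP^n}$. Since $\sO_{\nP^n}\to\nu_*\sO_Y$ is surjective, there is an exact sequence
\begin{equation}\label{eq:project}
0\longrightarrow\sI_Y\longrightarrow\sG\longrightarrow\sE\longrightarrow0.
\end{equation}
The trace makes $\sE$ a direct summand of $\nu_*\sO_M$. The sheaves $\sO_M(j)$ have no intermediate cohomology, and no sections for $j<0$. By Horrocks' criterion, $\sE$ is a sum of $g=n!-1$ line bundles of degree $\leq0$. Thus \eqref{eq:project} gives $H^q(\sI_Y(j))=0$ for $q\geq2$ and $j\geq a+2$.

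By the first paragraph $\sG$ is $m$-regular, so there is a surjection $\sO^{\oplus N}\to\sG(m)$. Let $\sK$ be the kernel of the composite surjection $\sO^{\oplus N}\to\sE(m)$. The Buchsbaum--Rim complex \cite[Appendix B.2]{PAG} is a left resolution of $\sK$ whose $p$-th term, for $p\geq0$, is
$$\wedge^{g+1+p}\sO^{\oplus N}\otimes S^p(\sE(m))^\vee\otimes\det(\sE(m))^\vee.$$
This term is a sum of line bundles of degree $\geq-(g+p)m$. Only the term $p=n-1$ can contribute to $H^1$ of a twist of $\sK$, so $H^1(\sK(j))=0$ for $j\geq(g+n-1)m$. Consequently, for $j\geq(g+n)m$ the map $H^0(\sG(j))\to H^0(\sE(j))$ is surjective and $H^1(\sI_Y(j))=0$. Since $d-2\geq(g+n)m$ and $d-1-n\geq a+2$, the lemma is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
The choice of $a$ gives $d\geq(n!+n)m$, so we may embed $Y$ as in Lemma \ref{lem:embed}. Let $X\subset Y$ be cut out by a general section of $\sO_M(d-1,d,\dots,d)$. It misses $\Gamma$, and by Bertini's theorem it consists of one nonsingular connected curve on each $Y_i$. Let $\sI$ be its ideal sheaf in $\nP^n$. We have
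$$0\longrightarrow\sI_Y(d)\longrightarrow\sI(d)\longrightarrow f^*\sO_{\nP^1}(1)\longrightarrow0.$$
By Lemma \ref{lem:embed}, this sequence is exact on global sections and $\sI(d)$ is globally generated.

Since $X$ is a Cartier divisor on $Y$, the proper transform $\widetilde Y\subset W$ is isomorphic to $Y$, and $L$ restricts to $f^*\sO_{\nP^1}(1)$ on it. The fibers of $f$ have degree zero for $L$ and positive degree for $H$. So $s=d$, and $d$ is the least generating degree.

We claim that $e\leq1$. Let $\phi:W\to\nP(H^0(\sI(d)))$ be the morphism given by $L$. By Lemma \ref{lem:push} we have $h^0(f^*\sO(1))=2$, so the subspace $H^0(\sI_Y(d))$ defines a line $\Lambda$ in the target. As $Y$ is nonsingular along $X$, local coordinates show that $\sI_Y\cdot\sO_W=\sI_{\widetilde Y}(-E)$. Since $\sI_Y(d-1)$ is globally generated, two things follow.
\begin{enumerate}
\item[(i)] The scheme $\phi^{-1}(\Lambda)$ is $\widetilde Y$, and $\phi$ restricts to $f$ on it.
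\item[(ii)] Every irreducible curve $C\not\subset\widetilde Y$ satisfies $L\cdot C\geq H\cdot C$. As $L+H$ is ample, $L\cdot C>0$. So $\phi$ is finite away from $\Lambda$.
\end{enumerate}
Thus the fibers of $\phi$ have dimension at most one. Hence $R^q\phi_*$ vanishes for $q\geq2$, and $R^1\phi_*$ commutes with base change. By (i), (ii) and Lemma \ref{lem:push}, we get $R^1\phi_*\sO_W=0$. So $R^q\phi_*\sO_W((1-q)H)=0$ for all $q\geq1$. Serre vanishing and \eqref{eq:leray} now give $e\leq1$.

Put $\sA=\phi_*\sO_W$. For $t\geq t_0$ the sheaf $\sI^t$ is $(dt+1)$-regular, so
$$H^q(\sA(t))=H^q(\sI^t(dt))=0\quad\text{for }q\geq1.$$
The support of $\sA$ has dimension at most $n$. Therefore $\sA$ is $(t_0+n)$-regular, and $\sA(t_0+n)$ is globally generated.

Over a general point of $\Lambda$, the fiber of $\phi$ is a disjoint union of two nonsingular rational curves. By Stein factorization, local sections of $\sA$ separate them. So the restriction map $\sA\to f_*\sO_Y$ is surjective at that point, and Lemma \ref{lem:push} yields a nonzero map $\sA\to\sO_\Lambda(-\gamma)$. Global generation forces $t_0+n\geq\gamma$. Since $a^{n-2}\geq n$, we conclude that $t_0\geq a^n$.
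\end{proof}

\section{Arbitrary subschemes}

\noindent In this section we drop all assumptions on $X$. We need two classical bounds for an ideal generated in degrees $\leq D$ in a polynomial ring in $N\geq2$ variables.
\begin{enumerate}
\item[(a)] For any monomial order, it has a Gr\"obner basis in degrees at most $2(D^2/2+D)^{2^{N-1}}$ (Dub\'e \cite{Du}).
\item[(b)] If it is homogeneous, its regularity is at most $(2D)^{2^{N-2}}$ (Galligo and Giusti; see \cite{CS}).
\end{enumerate}
The usual presentation of the Rees algebra has one variable for each generator of the ideal, which is too many for these bounds. We therefore pass to a reduction first.

\begin{proposition}\label{pro:arbitrary}
Put $m=d^{2^{4n+4}}$. Then $(2m,m)$ is admissible for $\sI$, and $\tau(2m,m)\leq d^{2^{5n+4}}$.
\end{proposition}

\begin{proof}
Let $R=\nC[x_0,\dots,x_n]$, and let $I\subset R$ be generated by $V=H^0(\sI(d))$. The domain $A=\nC[V]$, with $V$ in degree one, has dimension at most $n+1$. By B\'ezout's theorem its degree $\delta$ is at most $d^n$. Let $A'\subset A$ be a Noether normalization generated by elements of $V$.

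We bound the reduction number as in Vasconcelos \cite{Va}. Each $v\in V$ satisfies a monic homogeneous equation of degree $\delta$ over $A'$, and the powers $v^\delta$ span $A_\delta$. Hence $A_\delta=A'_1A_{\delta-1}$. Choose $F_0,\dots,F_n$ spanning $A'_1$, and put $J=(F_0,\dots,F_n)$ and $l=d^n$. Then $I^{l+u}=I^lJ^u$ for all $u\geq0$.

Give $S=R[T_0,\dots,T_n]$ the bigrading $\deg x_i=(1,0)$, $\deg T_i=(0,1)$. Let $K\subset S$ be the ideal defining the Rees algebra of $J$, and put $Q=(I^lS+K)/K$. The part of $Q$ of degree $u\geq0$ in $T$ is the $R$-module $I^{l+u}(du)$.

The ideal $K$ is obtained by eliminating $z$ from the polynomials $T_i-zF_i$. Since $(d+1)^2/2+d+1\leq d^3$, bound (a) shows that $K$ is generated in total degrees at most $D=2d^{3\cdot2^{2n+2}}$. The same is true of $I^lS+K$. By (b), both ideals have regularity at most $(2D)^{2^{2n}}\leq m$ in the total grading, and hence so does $Q$. Thus $Q$ has a bigraded free resolution $G_\bullet$ in which $G_i$ is a sum of modules $S(-p,-p')$ with $p,p'\geq0$ and $p+p'\leq m+i$.

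Taking the part of degree $u$ in $T$ gives $\reg I^{l+u}\leq du+m$. So $e_t\leq m$ for all $t\geq l$.

Next, $H^q_{(T)}(Q)$ is a subquotient of $H^{n+1}_{(T)}(G_{n+1-q})$. It therefore vanishes in $T$-degrees greater than $m$, for every $q$. Now $Q$ is a truncation of the Rees algebra of $I$, and the $T_i$ generate the irrelevant ideal of that algebra up to radical. Comparing local and sheaf cohomology over the affine charts of $\nP^n$, we obtain $\mu_*\sO_W(-tE)=\sI^t$ and $R^q\mu_*\sO_W(-tE)=0$ for $q>0$ and $t>l+m$. As $l<m$, the pair $(2m,m)$ is admissible.

Finally $d(2m+n)+2m+2n\leq5dm$, so
$$\tau(2m,m)\leq4m+\tfrac12(10dm)^n\leq m^{2n}\leq d^{2^{5n+4}}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{pro:gap}, the two cases of the theorem are $s=d$ and $s<d$. Apply Theorem \ref{thm:general} with the pair given by Proposition \ref{pro:smooth} or Proposition \ref{pro:arbitrary}.
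\end{proof}

To see that a double exponential is needed, we turn an ideal of large regularity into one that stabilizes late.

\begin{proposition}\label{pro:late}
Let $R=\nC[x_1,\dots,x_{n-2}]$ with graded maximal ideal $\fm$. Let $K\subset R$ be generated by forms of degree $\delta\geq1$, with $\dim R/K>0$. Put $d=\delta+2$, and let $\sI$ be the ideal sheaf on $\nP^n=\Proj R[y,z,w]$ generated by
$$I=(y^2,z^2)\fm^\delta+yzK\subset R[y,z].$$
Then $s=d$ and $t_0\geq\reg(R/K)/\delta$.
\end{proposition}

\begin{proof}
Since $w$ does not occur in $I$, the extensions of the $I^t$ are saturated. Hence $\reg\sI^t=\reg I^t\geq dt$, and $s=d$ by \eqref{eq:limit}.

Put $J=(y,z)^2\fm^\delta$ and $\rho=\reg(R/K)$. The powers of $J$ have linear resolutions, so $\reg J^t=dt$. We compare $I^t$ and $J^t$ through the coefficients of the monomials $y^iz^j$. For $i+j<2t$ both coefficient ideals are zero. For $i+j\geq2t$ both are $\fm^{\delta t}$, except when $i+j=2t$ and $i,j$ are odd. In that case the coefficient ideal of $I^t$ is $K\fm^{\delta(t-1)}=K_{\geq\delta t}$. Therefore
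$$J^t/I^t\cong(R/K)_{\geq\delta t}(-2t)^{\oplus t},$$
and this module has regularity $2t+\max(\delta t,\rho)$. The sequence $0\to I^t\to J^t\to J^t/I^t\to0$ now gives $\reg I^t\leq dt+1$ when $\delta t\geq\rho$, and $\reg I^t=2t+\rho+1\geq dt+2$ when $\delta t<\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
The examples of Mayr and Meyer \cite{MM}, in the homogeneous form of Bayer and Stillman \cite{BS}, give a constant $\alpha_0>0$ with the following property. For all large $N$ and all $\delta\geq5$, some homogeneous ideal in $N$ variables, generated in degrees $\leq\delta$, has regularity at least $\delta^{2^{\alpha_0N}}$.

Take $N=n-3$ and $\delta=d-2$. Adjoin one variable and truncate the ideal in degree $\delta$. This does not lower its regularity, and Proposition \ref{pro:late} applies to the result. We get $t_0\geq(\delta^{2^{\alpha_0(n-3)}}-1)/\delta$. Since $\delta^2\geq d$, any positive $\alpha<\alpha_0$ works for large $n$.
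\end{proof}

\begin{remark}
Let $I\subset\nC[x_1,\dots,x_n]$ be any nonzero ideal generated by forms of one degree $d\geq2$. Adjoining a variable gives an ideal sheaf on $\nP^n$ with $\reg\sI^t=\reg I^t$ and $s=d$. So the linear formula of \cite{CHT,Ko} holds for such $I$ as soon as $t\geq d^{2^{5n+4}}$. The ideals of Proposition \ref{pro:late} are of this kind, so a doubly exponential bound is necessary here too.
\end{remark}

\end{document}
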